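\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Weak--strong uniqueness by a shifted entropy]{A short proof of
weak--strong uniqueness \\ for cross-diffusion systems, with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the weak--strong uniqueness principle of Geltner,
Heitzinger, and J\"ungel for bounded solutions to cross-diffusion systems.
Their glued entropy is replaced by a translate of the original entropy. One
algebraic inequality then handles coercive and hypocoercive systems together,
without a partition of the species and without eliminating a variable. The
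original statement needs a correction: the gradient of the strong solution has
to lie in $L^{2p/(p-d)}(0,T;L^p)$, where $p>d$, instead of $L^2(0,T;L^p)$.
A counterexample in every space dimension shows that the statement is false for
each smaller time exponent.
\end{abstract}

\maketitle

\section{Introduction}

In a cross-diffusion system, the flux of one species depends on the gradients
of the others. The $L^2$ energy method usually fails for such systems, and two
solutions are compared through a relative entropy instead. This has led to
weak--strong uniqueness theorems for reaction--diffusion equations
\cite{Fis17}, population models \cite{ChJu19}, degenerate systems
\cite{LaMa23}, and mixtures with volume filling \cite{HeJu25,HoBu22,HJT22}.
Since the entropy is singular at vacuum, the strong solution is typically
required to be positive. Geltner, Heitzinger, and J\"ungel \cite{GHJ26} removed
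this requirement for a large class of non-degenerate systems by means of the
glued entropy of Braukhoff, Raithel, and Zamponi \cite{BRZ22}.

We give a shorter proof of the results of \cite{GHJ26}, with one change in the
statement. The time integrability imposed there on the strong solution is too
weak, and \emph{with that integrability the uniqueness claim is false}. We
prove it with the exponent that the argument of \cite{GHJ26} actually needs,
and we show that no smaller exponent is possible.

\subsection{Model equations and definitions}

For $u=(u_1,\ldots,u_N)$, we consider
\begin{align}
  & \pa_t u=\diver(A(u)\na u)+r(u)\quad\mbox{in }\Omega_T=\Omega\times(0,T),
  \label{1.eq}\\
  & (A(u)\na u)\nu=0\quad\mbox{on }\pa\Omega\times(0,T),\qquad
  u(0)=u^0\quad\mbox{in }\Omega, \label{1.bic}
\end{align}
where $\Omega\subset\R^d$ has the outer normal $\nu$ and $\na u$ is the
$N\times d$ Jacobian matrix. The entropy density is
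\begin{equation}\label{1.h}
  h(u)=\sum_{i=1}^n h_i(u_i)+\frac12\sum_{i,j=n+1}^N b_{ij}u_iu_j ,
\end{equation}
where $(b_{ij})$ is symmetric positive definite, $h_i(u_i)=u_i(\log u_i-1)$ if
$m_i=1$, and $h_i(u_i)=(u_i^{m_i}-u_i)/(m_i(m_i-1))$ if $1<m_i<2$. In both
cases,
\[
  h_i''(u_i)=u_i^{-s_i},\qquad s_i:=2-m_i\in(0,1].
\]
Solutions take values in the closure of a set $\D$. The two standard choices
are the box $(0,L)^N$ and the volume-filling set
$\D_{\rm vf}=\{u\in(0,1)^n\times(0,L)^{N-n}:\sum_{i=1}^nu_i=1\}$.

\begin{definition}[Bounded weak solution]\label{def.weak}
A function $u:\Omega_T\to\overline\D$ with components in
$L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ is a {\em bounded weak
solution} if $u(0)=u^0$ and
\[
  \int_0^T\langle\pa_tu,\phi\rangle dt
  =\int_{\Omega_T}\big(-A(u)\na u:\na\phi+r(u)\cdot\phi\big)dxdt
  \quad\mbox{for all }\phi\in L^2(0,T;H^1(\Omega;\R^N)).
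\]
\end{definition}

\begin{definition}[Strong solution]\label{def.str}
A bounded weak solution $v$ is {\em strong} if, for some $p\in[2,\infty]$ with
$p>d$,
\[
  |\na v|\in L^{q(p)}(0,T;L^p(\Omega)),\qquad q(p):=\frac{2}{1-d/p}.
\]
\end{definition}

Definition 2 of \cite{GHJ26} has the exponent $2$ in place of $q(p)$. The
difference arises at the end of \cite[Sec.~2.2]{GHJ26}, where Young's
inequality is applied to
\[
  \|\na(u-v)\|_{L^2}^{2d/p}\,\|u-v\|_{L^2}^{2-2d/p}\,\|\na v\|_{L^p}^2 .
\]
This produces the factor $\|\na v\|_{L^p}^{q(p)}$, not $\|\na v\|_{L^p}^2$. Like
Definition \ref{def.str}, that step uses $p\ge2$ (which matters only for $d=1$)
and the gradients of all $N$ components. Solutions in
$C^0([0,T];W^{1,p}(\Omega))$, such as those of Amann \cite{Ama93}, remain
strong after the correction.

\subsection{Main results}

The hypotheses (A1)--(A4) are taken from \cite{GHJ26}, and (A5) combines the
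three coercivity conditions considered there.
\begin{itemize}
\item[(A1)] Domains: $\Omega\subset\R^d$ ($d\ge1$) is a bounded Lipschitz
domain, and $\D\subset(0,\infty)^n\times\R^{N-n}$ is bounded and convex.
\item[(A2)] Initial data: $u^0:\Omega\to\overline\D$ is measurable.
\item[(A3)] Diffusion matrix: $A_{ij}=a_i\delta_{ij}+a_{ij}$ with Lipschitz
functions $a_i$, $a_{ij}$ on $\overline\D$. For $i\le n$ and all $j$, we have
$a_i\ge c_A>0$ and $|a_{ij}(u)|\le C_Au_i^{s_i}$. For $i>n$, we have $a_i=0$.
\item[(A4)] Reactions: $r:\overline\D\to\R^N$ is Lipschitz continuous.
\item[(A5)] Hypocoercivity: For some $\lambda>0$ and $\kappa\ge0$,
\[
  z^Th''(u)A(u)z\ge\lambda|z|^2-\kappa\bigg(\sum_{i=1}^nz_i\bigg)^2
  \quad\mbox{for all }z\in\R^N,\ u\in\D.
\]
\end{itemize}

\subsection*{Systems with or without volume filling}

\begin{theorem}[Weak--strong uniqueness]\label{thm.main}
Assume (A1)--(A5). Let $u$ be a bounded weak solution and $v$ a strong solution
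to \eqref{1.eq}--\eqref{1.bic} with the same initial datum. If $\kappa>0$,
suppose that $\sum_{i=1}^nu_i=\sum_{i=1}^nv_i=1$. Then $u=v$ in $\Omega_T$.
\end{theorem}

No positive lower bound on $v$ is assumed. Up to the corrected exponent, the
case $\kappa=0$ is \cite[Theorem 1]{GHJ26}, and the case $\kappa>0$ contains
\cite[Theorem 2]{GHJ26}. It also contains \cite[Theorem 3]{GHJ26}, which
concerns volume-filling systems with $\sum_{i=2}^Nz_i^2$ in place of $|z|^2$ in
(A5). Indeed, the two versions of (A5) differ only in their constants, because
\[
  |z|^2\le 2n\sum_{i=2}^Nz_i^2+2\bigg(\sum_{i=1}^nz_i\bigg)^2.
\]
The further conditions of \cite{GHJ26} on $A$ and $r$ are not needed.

\subsection*{Systems that degenerate in $u_1$}

Although \cite[Theorem 3]{GHJ26} is stated under (A3), it is aimed at systems
in which $a_1$ may vanish, and its proof uses a positive lower bound for $v_1$.
We cover this reading too.

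\begin{theorem}[Degenerate first component]\label{thm.deg}
Theorem \ref{thm.main} remains true if $a_1\ge c_A$ is weakened to $a_1\ge0$,
provided that $r_1(u)\ge-Cu_1$ on $\overline\D$ and $v_1\ge c_0$ in $\Omega_T$
for some constants $C$, $c_0>0$.
\end{theorem}

In \cite{GHJ26}, the functions $u_1^{-s_1}A_{1j}$ are assumed to be Lipschitz
continuous. They are then bounded, so we may take $a_1=0$ and $a_{1j}=A_{1j}$.
It is also assumed there that $r_1=0$ for $u_1=0$, which gives
$|r_1(u)|\le Cu_1$ on $\overline{\D_{\rm vf}}$ by (A4).

\subsection*{Optimality of the exponent}

\begin{theorem}[Non-uniqueness]\label{thm.ex}
Let $d\ge1$ and let $\Omega$ be the unit ball. There exist $T>0$, a smooth
matrix $A$, a constant vector $r$, and a datum $u^0$ satisfying (A1)--(A5) with
$N=n=d+3$, $m_i=1$, $\D=(0,1)^N$, and $\kappa=0$, such that
\eqref{1.eq}--\eqref{1.bic} has two different bounded weak solutions $u$, $v$.
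Their components are bounded away from zero, and
\begin{equation}\label{1.rate}
  \|\na u(t)\|_{L^p(\Omega)}+\|\na v(t)\|_{L^p(\Omega)}\le C_p\,t^{-1/q(p)}
  \quad\mbox{for all }d<p\le\infty.
\end{equation}
There is also such an example with $N=n=d+4$, $\D=\D_{\rm vf}$, $\kappa>0$, and
$\sum_iA_{ij}=\sum_ir_i=0$.
\end{theorem}

Both gradients lie in $L^q(0,T;L^p(\Omega))$ for every $q<q(p)$, and in
particular in $L^2(0,T;L^p(\Omega))$ for every finite $p$. Hence
\cite[Theorems 1 and 2]{GHJ26} do not hold as printed, and the exponent in
Theorem \ref{thm.main} cannot be lowered. A variant of the example shows the
same for Theorem \ref{thm.deg}. The coefficients are built for this purpose,
and we make no claim of non-uniqueness for any physical model. For
cross-diffusion systems with drift that are not fully parabolic, non-uniqueness
was recently shown in \cite{CJSY26,ElPa26}.

\subsection{Key ideas of the proofs}

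The idea of replacing $h$ by an entropy with bounded Hessian is due to
\cite{BRZ22}, and its use for uniqueness is due to \cite{GHJ26}. In both works,
$h_i''$ is glued to a constant near zero, and coercivity is checked by sorting
the species into small and large ones and estimating the resulting blocks. We
use instead
\[
  g(u)=h(u_1+\eps,\ldots,u_n+\eps,u_{n+1},\ldots,u_N).
\]
Such shifts are familiar as approximations that are removed in the end; see,
e.g., \cite{CJW22,LaMa23} and \cite[Sec.~3.3]{GHJ26}. Our observation is that
$g$ is a coercive entropy for the unchanged matrix $A$ when $\eps$ is small and
\emph{fixed}. This follows by inserting $y=h''(u)^{-1}g''(u)z$ into (A5): the
diagonal part of $A$ contributes a large multiple of $|z-y|^2$, which absorbs
all errors, including the term with $\kappa$.

The rest is the usual relative entropy argument, closed by the
Gagliardo--Nirenberg inequality as in \cite{DeZa24,GHJ26}. We carry it out in
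the original variables, so that no mobility matrix and no reduced system
appear. For Theorem \ref{thm.deg}, the first variable is not shifted. The
entropy is then singular at $u_1=0$, but near this set $|u-v|$ is bounded from
below, so a crude bound suffices. This replaces the Lipschitz estimates for
inverse Hessians in \cite[Sec.~3]{GHJ26}.

Theorems \ref{thm.main} and \ref{thm.deg} are proved in Sections \ref{sec.main}
and \ref{sec.deg}. Section \ref{sec.ex} contains the counterexample, which is
not used in these proofs.


\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

Set $Z=\R^N$ if $\kappa=0$ and $Z=\{z\in\R^N:\sum_{i=1}^nz_i=0\}$ if
$\kappa>0$. The columns of $\na u$ and $\na v$ belong to $Z$ almost everywhere.

\subsection{The shifted entropy}

For $I\subset\{1,\ldots,n\}$, let $\mathbf{1}_I\in\R^N$ be the indicator vector
of $I$. We take $I=\{1,\ldots,n\}$ in this section and $I=\{2,\ldots,n\}$ in
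the next one.

\begin{lemma}\label{lem.shift}
Assume (A1), (A3), and (A5), where $a_i\ge c_A$ is required only for $i\in I$.
If $\eps\in(0,1]$ is small enough, then $g(u)=h(u+\eps\mathbf{1}_I)$ satisfies
\begin{equation}\label{2.coerc}
  z^Tg''(u)A(u)z\ge\frac\lambda4|z|^2\quad\mbox{for all }z\in Z,\ u\in\D.
\end{equation}
\end{lemma}

\begin{proof}
By (A3), the norm of the matrix $M=h''(u)(a_{ij}(u))$ is bounded on $\D$ by
some constant $M_0$. Put $\rho=g''(u)z$, $y=h''(u)^{-1}\rho$, and $\zeta=z-y$.
Then $\zeta_i=0$ for $i\notin I$, while
\[
  \zeta_i=\big((u_i+\eps)^{s_i}-u_i^{s_i}\big)\rho_i\quad\mbox{for }i\in I.
\]
Since $0<s_i\le1$, the bracket lies in $(0,\eps^s]$, where $s=\min_is_i$. Thus
$\rho_i\zeta_i\ge\eps^{-s}\zeta_i^2$. Moreover, $z\in Z$ gives
$\kappa(\sum_{i\le n}y_i)^2=\kappa(\sum_{i\le n}\zeta_i)^2\le\kappa n|\zeta|^2$.
Applying (A5) to $y$, we find that
\begin{align*}
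  z^Tg''(u)A(u)z&=\rho^TA(u)(y+\zeta)
  =y^Th''(u)A(u)y+\sum_{i\in I}a_i(u)\rho_i\zeta_i+y^TM\zeta\\
  &\ge\lambda|y|^2+(c_A\eps^{-s}-\kappa n)|\zeta|^2-M_0|y||\zeta|.
\end{align*}
If $c_A\eps^{-s}\ge\kappa n+M_0^2/(2\lambda)+\lambda/2$, the right-hand side is
at least $\frac\lambda2(|y|^2+|\zeta|^2)\ge\frac\lambda4|z|^2$.
\end{proof}

\subsection{Weak--strong uniqueness proof}\label{sec.wsu}

Fix $g$ as in Lemma \ref{lem.shift} with $I=\{1,\ldots,n\}$. It is smooth near
$\overline\D$, its Hessian is uniformly positive definite on $\overline\D$, and
\eqref{2.coerc} extends to $\overline\D$ by continuity. With $w=u-v$, Taylor's
formula gives, for some $c>0$,
\begin{equation}\label{2.low}
  g(u|v):=g(u)-g(v)-g'(v)\cdot w\ge c|w|^2.
\end{equation}

\emph{Step 1: Relative entropy identity.}
The derivatives of $g(u|v)$ with respect to $u$ and $v$ are $\phi$ and $-\psi$,
where
\[
  \phi=g'(u)-g'(v),\qquad\psi=g''(v)w.
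\]
Both functions belong to $L^2(0,T;H^1(\Omega;\R^N))$. The chain rule, $w(0)=0$,
and the weak formulations yield
\begin{align}
  &\int_\Omega g(u|v)(t)dx
  =\int_0^t\big(\langle\pa_tu,\phi\rangle-\langle\pa_tv,\psi\rangle\big)dt'
  =\int_0^t\int_\Omega P_g\,dxdt',\quad\mbox{where}\label{2.id}\\
  &P_g=-A(u)\na u:\na\phi+A(v)\na v:\na\psi+r(u)\cdot\phi-r(v)\cdot\psi.
  \label{2.P}
\end{align}
The chain rule is justified as in \cite[Lemma A.1]{LaMa23}. We cut off
$g(\cdot|\cdot)$ outside a neighborhood of $\overline\D\times\overline\D$ and
approximate $(u,v)$ in
$L^2(0,T;H^1)\cap H^1(0,T;(H^1)')\hookrightarrow C^0([0,T];L^2)$ by functions
that are smooth in time. The corresponding $\phi$, $\psi$ converge in
$L^2(\Omega_T)$ and are bounded in $L^2(0,T;H^1)$. Hence they converge weakly
in the latter space, which suffices to pass to the limit.

\emph{Step 2: Pointwise estimate.}
We rearrange \eqref{2.P} as
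\begin{align*}
  P_g&=-\big(A(u)\na u-A(v)\na v\big):\na\phi-A(v)\na v:\na(\phi-\psi)\\
  &\phantom{xx}+(r(u)-r(v))\cdot\phi+r(v)\cdot(\phi-\psi).
\end{align*}
The second line is $O(|w|^2)$, since $\phi=O(|w|)$, $\phi-\psi=O(|w|^2)$, and
$r$ is Lipschitz continuous. In the first line, the Lipschitz continuity of $A$
and Taylor's formula give
\begin{align*}
  A(u)\na u-A(v)\na v&=A(u)\na w+O(|w||\na v|),\\
  \na\phi&=g''(u)\na w+O(|w||\na v|),\\
  \na(\phi-\psi)&=\big(g''(u)-g''(v)\big)\na w
  +\big(g''(u)-g''(v)-g'''(v)w\big)\na v\\
  &=O\big(|w||\na w|+|w|^2|\na v|\big).
\end{align*}
We apply \eqref{2.coerc} to the columns of $\na w$ and then use Young's
inequality:
\begin{align}
  P_g&\le-\frac\lambda4|\na w|^2+C|w||\na v||\na w|+C|w|^2(1+|\na v|^2)
  \nonumber\\
  &\le-\frac\lambda8|\na w|^2+C|w|^2(1+|\na v|^2).\label{2.point}
\end{align}

\emph{Step 3: Gronwall argument.}
By \eqref{2.low}, \eqref{2.id}, and \eqref{2.point},
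\begin{equation}\label{2.int}
  c\|w(t)\|_{L^2}^2+\frac\lambda8\int_0^t\|\na w\|_{L^2}^2dt'
  \le C\int_0^t\int_\Omega|w|^2(1+|\na v|^2)dxdt'.
\end{equation}
The H\"older, Gagliardo--Nirenberg, and Young inequalities show that, for
$\delta>0$,
\begin{align*}
  \int_\Omega|w|^2|\na v|^2dx
  &\le\|w\|_{L^{2p/(p-2)}}^2\|\na v\|_{L^p}^2
  \le C\|w\|_{H^1}^{2d/p}\|w\|_{L^2}^{2-2d/p}\|\na v\|_{L^p}^2\\
  &\le\delta\|w\|_{H^1}^2+C_\delta\|\na v\|_{L^p}^{q(p)}\|w\|_{L^2}^2 .
\end{align*}
(For $p=\infty$, this is immediate.) For small $\delta$, the gradient of $w$ is
absorbed in \eqref{2.int}, leaving
\[
  \|w(t)\|_{L^2}^2\le C\int_0^t\big(1+\|\na v\|_{L^p}^{q(p)}\big)
  \|w\|_{L^2}^2dt'.
\]
The weight is integrable by Definition \ref{def.str}, so Gronwall's lemma gives
$w=0$. \qed

\medskip
Steps 1--3 use only that $g$ is $C^4$, strongly convex, and satisfies
\eqref{2.coerc}. They therefore also prove the result for general entropies in
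\cite[Sec.~2.2]{GHJ26}, with the exponent $q(p)$.


\section{Proof of Theorem \ref{thm.deg}}\label{sec.deg}

Take $g$ from Lemma \ref{lem.shift} with $I=\{2,\ldots,n\}$, and set
$g_\eta(u)=g(u_1+\eta,u_2,\ldots,u_N)$ for $0<\eta\le1$. Then \eqref{2.low} and
\eqref{2.id} hold for $g_\eta$. Here and below, the constants do not depend on
$\eta$. It suffices to derive \eqref{2.int}.

Because $v_1\ge c_0$, the derivatives of $g_\eta$ at $v$ up to third order are
bounded. We also have $r(u)\cdot g_\eta'(u)\le C$. Indeed, the only term that
may be unbounded occurs for $m_1=1$ and $u_1+\eta<1$, and then
$r_1(u)\log(u_1+\eta)\le Cu_1|\log(u_1+\eta)|\le C$. Thus \eqref{2.P} gives
\begin{equation}\label{3.crude}
  P_{g_\eta}\le-Q_\eta+C\big(1+|\na u||\na v|+|\na v|^2\big),\qquad
  Q_\eta:=\na u:g_\eta''(u)A(u)\na u.
\end{equation}
The matrix $g_\eta''A$ is the sum of a nonnegative diagonal matrix and a
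uniformly bounded one. Hence $Q_\eta\ge-C|\na u|^2$, and the functions
$P_{g_\eta}$ have a common integrable upper bound.

Furthermore, $\lim_{\eta\to0}Q_\eta\ge\frac\lambda4|\na u|^2$ almost
everywhere. Where $u_1>0$, this follows from \eqref{2.coerc} by continuity. On
$\{u_1=0\}$, we have $\na u_1=0$ almost everywhere. For vectors with $z_1=0$,
the quadratic form in \eqref{2.coerc} does not contain $h_1''$, so it is
unaffected by $\eta$, and the inequality extends to all of $\overline\D$.

We claim that, almost everywhere,
\begin{equation}\label{3.point}
  \limsup_{\eta\to0}P_{g_\eta}\le-\frac\lambda8|\na w|^2+C|w|^2(1+|\na v|^2).
\end{equation}
Where $u_1\ge c_0/2$, both $u$ and $v$ lie in the compact convex set
$\overline\D\cap\{u_1\ge c_0/2\}$, near which $g$ is smooth. There,
$P_{g_\eta}\to P_g$, and Step 2 of Section \ref{sec.wsu} applies unchanged.
Where $u_1<c_0/2$, we use \eqref{3.crude}, $\na u=\na w+\na v$, and Young's
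inequality to get
\[
  \limsup_{\eta\to0}P_{g_\eta}\le-\frac\lambda8|\na w|^2+C(1+|\na v|^2).
\]
This implies \eqref{3.point}, because $|w|\ge c_0/2$ at these points.

Fatou's lemma, \eqref{2.low}, \eqref{2.id}, and \eqref{3.point} now give
\eqref{2.int}, and Step 3 shows that $w=0$. \qed


\section{A counterexample: proof of Theorem \ref{thm.ex}}\label{sec.ex}

We construct $\beta\in C_c^\infty(\R^{d+1};\R^{2\times d})$ and
$\chi\in C_c^\infty(\R^2)$ with $\chi(0)=0$ such that the system
\begin{equation}\label{4.sys}
  \pa_ty=\Delta y,\qquad\pa_t\tau=\Delta\tau+1,\qquad
  \pa_tw=\Delta w+\diver\big(\chi(w)\beta(y,\tau)\na y\big)
\end{equation}
for $(y,\tau,w)\in\R^d\times\R\times\R^2$, with no-flux conditions and initial
datum $(x/|x|,0,0)$, has a solution $(y,t,w)$ with $w\neq0$. Then $(y,t,0)$ is
a second solution.

Two known ideas are used. Forward self-similar solutions with homogeneous data
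are a source of non-uniqueness for other equations \cite{GGM17,JiSv15}.
Choosing a solution first and reading off the coefficients is customary in
counterexamples to parabolic regularity \cite{Moo17,SJM86}. We write
$\xi=x/\sqrt t$, and $B_R$ is the open ball of radius $R$ about the origin.

\subsection{Self-similar profiles}

Let $G(\xi)=(4\pi)^{-d/2}e^{-|\xi|^2/4}$, $k(x)=x/|x|$, and $U=G*k$. Then
$U(x/\sqrt t)$ solves the heat equation in $\R^d$ with datum $k$. The matrix
$\na U=G*\na^2|\cdot|$ is positive definite everywhere, since every pure second
directional derivative of $|\cdot|$ is a nonzero nonnegative measure. From
$\int\na G=0$ and $|k(\xi-\xi')-k(\xi)|\le2|\xi'|/|\xi|$, we obtain
\begin{equation}\label{4.U}
  |\na U(\xi)|\le C(1+|\xi|)^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{4.sep}
  |U(\xi)-U(\xi')|\ge c>0\quad\mbox{for }|\xi|\ge2,\ |\xi'|\le1.
\end{equation}
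To see this, integrate $\zeta^T\na U\zeta$, with
$\zeta=(\xi-\xi')/|\xi-\xi'|$, along the segment from $\xi'$ to $\xi$. A piece
of length one of this segment lies in $\overline B_2$.

Next, choose a smooth, positive, radial function $\omega$ on $\R^d$ with
\[
  \omega(\xi)=\int_{|\xi|}^\infty\theta^{1-d}e^{-\theta^2/4}d\theta
  \quad\mbox{for }|\xi|\ge1.
\]
It satisfies $\Delta\omega+\frac12\xi\cdot\na\omega=0$ for $|\xi|\ge1$. Take
radial functions $\varphi_1,\varphi_2\in C_c^\infty(B_1)$ with disjoint
supports and $\int\varphi_\ell=\int\omega$, and put
$W_\ell=\omega-\varphi_\ell$. Then $W=(W_1,W_2)$ vanishes nowhere, while
$\int W=0$. The radial functions
$f_\ell=-\Delta W_\ell-\frac12\xi\cdot\na W_\ell$ are supported in
$\overline B_1$, and $\int f_\ell=\frac d2\int W_\ell=0$. Therefore, the smooth
vector fields
\[
  \Phi_\ell(\xi)=\xi\int_0^1\theta^{d-1}f_\ell(\theta\xi)d\theta
\]
are supported in $\overline B_1$ and satisfy $\diver\Phi_\ell=f_\ell$. If
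$\Phi$ is the matrix with rows $\Phi_1$, $\Phi_2$, this means that
\begin{equation}\label{4.W}
  (\pa_t-\Delta)\big[W(x/\sqrt t)\big]
  =\diver\big[t^{-1/2}\Phi(x/\sqrt t)\big].
\end{equation}

\subsection{Boundary conditions}

Away from $x=0$, the function $S(x,t)=(U,W)(x/\sqrt t)$ is smooth up to $t=0$,
with initial value $(k,0)$. Hence $\pa_\nu S$ is smooth on
$\pa\Omega\times[0,1]$ and vanishes at $t=0$. This is the compatibility
condition under which the Neumann problem
\[
  \pa_tE=\Delta E\ \mbox{ in }\Omega,\qquad
  \pa_\nu E=-\pa_\nu S\ \mbox{ on }\pa\Omega,\qquad E(0)=0
\]
has a solution $E\in C^{2+\alpha,1+\alpha/2}(\overline\Omega\times[0,1])$,
$0<\alpha<1$ \cite[Chap.~IV, Theorem 5.3]{LSU68}. In particular, $|E|\le Ct$
and $|\na E|\le C$. We set
\[
  (y,w)=S+E.
\]
These functions are bounded, satisfy homogeneous Neumann conditions, and tend
to $(k,0)$ in $L^2(\Omega)$ as $t\to0$. The function $y$ solves the heat
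equation, and $w$ solves the equation in \eqref{4.W}. By \eqref{4.U} and the
Gaussian decay of $\na W$,
\begin{equation}\label{4.grad}
  |\na y|+|\na w|\le C(\sqrt t+|x|)^{-1}.
\end{equation}
The right-hand side belongs to $L^2(\Omega\times(0,1))$. For $p>d$, its
$L^p(\Omega)$ norm is at most $C_pt^{-1/2+d/(2p)}=C_pt^{-1/q(p)}$.

\subsection{Definition of the coefficients}

Extended by zero to $t<0$, the function $E$ is a distributional solution to the
heat equation in $\Omega\times(-\infty,1)$. It is thus smooth there and
vanishes to infinite order at $t=0$. Consequently, the function
\[
  Y(\xi,t)=y(\sqrt t\,\xi,t)\ \mbox{ for }t>0,\qquad
  Y(\xi,t)=U(\xi)\ \mbox{ for }t\le0
\]
is smooth on $B_3\times(-\infty,1/9)$. For sufficiently small $T>0$ and $c>0$,
we have:
\begin{itemize}
\item[(i)] $\zeta^T\na_\xi Y\zeta\ge c|\zeta|^2$ on $B_2\times(-2T,2T)$ for all
$\zeta\in\R^d$;
\item[(ii)] $y(x,t)\notin Y(\overline B_1,t)$ for $(x,t)\in\Omega_T$ with
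$|x|\ge2\sqrt t$;
\item[(iii)] $|w(x,t)|\ge c$ for $(x,t)\in\Omega_T$ with $|x|\le\sqrt t$.
\end{itemize}
Property (i) holds by continuity, since $\na U$ is positive definite.
Properties (ii) and (iii) follow from $|E|\le Ct$ together with \eqref{4.sep}
and $W\neq0$, respectively.

By (i), the map $(\xi,t)\mapsto(Y(\xi,t),t)$ is injective and a local
diffeomorphism on $B_2\times(-2T,2T)$, hence a diffeomorphism onto an open set.
Let $\vartheta\in C_c^\infty(-2T,2T)$ equal one on $[0,T]$, and define $\beta$
on this open set by
\[
  \beta(Y(\xi,t),t)=\vartheta(t)\Phi(\xi)\big(\na_\xi Y(\xi,t)\big)^{-1}.
\]
The right-hand side has compact support, so extension by zero gives
$\beta\in C_c^\infty(\R^{d+1};\R^{2\times d})$. By (iii), there is
$\chi\in C_c^\infty(\R^2)$ with $\chi(0)=0$ and $\chi(w(x,t))=1$ for
$|x|\le\sqrt t$. Then
\[
  \chi(w)\beta(y,t)\na y=t^{-1/2}\Phi(x/\sqrt t)\quad\mbox{in }\Omega_T.
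\]
Indeed, for $|x|<2\sqrt t$ this follows from $\na y=t^{-1/2}\na_\xi Y$, and for
$|x|\ge2\sqrt t$ both sides vanish, by (ii).

Thus $(y,t,w)$ and $(y,t,0)$ solve \eqref{4.sys} with no-flux conditions,
classically for $t>0$. They have the same initial datum, and they differ by
(iii). Their gradients and fluxes lie in $L^2(\Omega_T)$ by \eqref{4.grad}, so
they have the regularity required in Definition \ref{def.weak}.

\subsection{Verification of the assumptions}

Let $\bar u\in\R^{d+3}$ have all entries equal to $1/(d+4)$. For small
$\sigma>0$, we pass to the variables
\[
  u=\bar u+(\sigma y,\sigma\tau,\sigma^2w).
\]
Both solutions stay within distance $C\sigma$ of $\bar u$ and satisfy
\eqref{1.rate}. System \eqref{4.sys} becomes \eqref{1.eq} with
$A_{ij}=\delta_{ij}+a_{ij}$, where the only nonzero entries of $(a_{ij})$ and
$r$ are
\[
  a_{d+1+\ell,j}=\sigma\chi(w)\beta_{\ell j}(y,\tau)\quad
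  (\ell=1,2,\ j=1,\ldots,d),\qquad r_{d+1}=\sigma.
\]
The $a_{ij}$ are smooth functions of $u$, are bounded by $C\sigma$, and vanish
unless $|u-\bar u|\le C\sigma$, with $C$ independent of $\sigma$. For small
$\sigma$, it follows that $|a_{ij}(u)|\le C\sigma u_i$ on $[0,1]^{d+3}$, which
is (A3), and that
\[
  z^Th''(u)A(u)z\ge\sum_i\frac{z_i^2}{u_i}-C\sigma|z|^2\ge\frac12|z|^2,
\]
which is (A5) with $\kappa=0$.

For the volume-filling example, let $N=d+4$ and add the component
$u_N=1-\sum_{i<N}u_i$, with $a_{Nj}=-\sum_{i<N}a_{ij}$, $a_{iN}=0$, and
$r_N=-\sigma$. The bound $|a_{ij}|\le C\sigma u_i$ persists. Put
\begin{equation}\label{4.vf}
  A_{ij}=\gamma_j(\delta_{ij}-u_i)+a_{ij},\qquad\gamma_1=\cdots=\gamma_N=1.
\end{equation}
Since $\sum_j\na u_j=0$, both extended solutions solve this system. On
$\D_{\rm vf}$, condition (A3) holds, $\sum_iA_{ij}=\sum_ir_i=0$, and
\[
  z^Th''(u)A(u)z\ge\sum_i\frac{\gamma_i}{u_i}z_i^2
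  -\bigg(\sum_iz_i\bigg)\bigg(\sum_j\gamma_jz_j\bigg)-C\sigma|z|^2.
\]
As $u_i\le\gamma_i\le1$, Young's inequality gives (A5). \qed

\medskip
In \eqref{4.vf}, one may also take $\gamma_1=\min\{1,2Nu_1\}$, which equals one
along both solutions. Then (A5) still holds, $A_{1j}/u_1$ is Lipschitz
continuous, and $r_1=0$. So the exponent $q(p)$ cannot be lowered in the
degenerate setting of Theorem \ref{thm.deg} and \cite[Theorem 3]{GHJ26} either.


\end{document}
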